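\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Sharp growth thresholds for global existence in the kinetic chemotaxis model, with and without internal variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the turning kernel of the Othmer--Dunbar--Alt model may grow with the chemoattractant $S$ before blow-up becomes possible. In the plane, the bound $T\le C(1+\exp\|S\|_\infty)$ guarantees global existence if and only if the mass is at most $2\pi$. In three dimensions we find the critical growth for every Lebesgue norm of $S$. In particular the bound $T\le C(1+\|S\|_\infty)$ gives global existence for small mass and allows blow-up for large mass. For the model with internal variables, linear dependence of the internal dynamics on $S$ gives global existence for every mass, and any higher power allows blow-up. This answers questions of Bournaveas and Calvez.
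\end{abstract}

\noindent Classification (MSC 2020) Primary: 92C17, 82C40; Secondary: 35B44, 35Q92

\section{Introduction and results}

Swimming bacteria such as \emph{E. coli} alternate straight runs with random tumbles, and they postpone the next tumble when conditions improve. If the attractant is secreted by the cells themselves, this bias draws the population together. In the macroscopic Keller--Segel model the outcome can be a collapse in finite time, which in the plane is decided by the total mass \cite{BDP}. At the kinetic level, collapse requires an unbounded tumbling rate. We ask how fast this rate has to grow with the concentration of the attractant.

The model of Othmer, Dunbar and Alt \cite{Alt,ODA} is
\begin{subequations}\label{model}
\begin{align}
\partial_t f+v\cdot\nabla_x f&=\int_V\big(T[S](x,v,v')f(t,x,v')-T[S](x,v',v)f(t,x,v)\big)\,dv',\\
-\Delta S+S&=\rho=\int_V f\,dv ,
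\end{align}
\end{subequations}
with $f(0)=f_0\ge0$. Here $x\in\R^d$ with $d=2$ or $3$, and $V\subset\R^d$ is bounded and measurable, with nonempty interior. The mass $M=\iint f_0>0$ is conserved. We have $S=G*\rho$, where $G$ is the Bessel kernel, and we write $\|\cdot\|_q$ for the $L^q$ norm.

\subsection*{Earlier work}

\subsubsection*{Kernels controlled by a norm of the signal}
Global existence is known for several classes of kernels that sample the signal at shifted positions \cite{CMPS,HKS,BCGP}. Bournaveas and Calvez \cite{BC08} studied bounds with no such shift, and proved global existence in the following cases.
\begin{itemize}
\item $d=2$ and $T\le C(1+\exp\|S\|_\infty^\beta)$, with $\beta<1$, or with $\beta=1$ and $M<\pi$.
\item $d=3$ and $T\le C(1+\|S\|_q^\alpha)$, with $q\le3$, or with $3<q<\infty$ and $\alpha<q/(q-3)$. The case $q=\infty$, $\alpha<1$ goes back to \cite{CMPS}.
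\item $d=3$ and $T\le C(1+\|S\|_\infty)$, with $f_0$ small in $L^{3/2}$.
\end{itemize}
They asked whether $\pi$ is optimal and whether blow-up can occur for large $M$ or for $\beta>1$. They also left open the last case for large data, even when $T\le C(1+S(t,x))$. We know of no later answer to these questions.

\subsubsection*{Blow-up and confinement}
In \cite{BC09} the same authors proved, by a virial argument, blow-up of radial planar solutions of large mass for $T=\chi_0(v\cdot\nabla S)_+$. That kernel is not controlled by any Lebesgue norm of $S$. For a prescribed signal, confinement by biased tumbling was proved in \cite{CRS} in one dimension and by Mischler and Weng \cite{MW} in all dimensions. We borrow from \cite{MW} the idea of correcting a radial weight by a piecewise linear function of the radial velocity.

\subsubsection*{Internal dynamics}
In the model of Erban and Othmer \cite{EO} each cell carries an internal state $y\in\R^N$, which solves $\dot y=F(y,S)$. The density $P(t,x,v,y)$ obeys
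\begin{subequations}\label{internal}
\begin{align}
\partial_tP+v\cdot\nabla_xP+\nabla_y\cdot\big(F(y,S)P\big)&=\lambda[y]\int_V\big(K(v,v')P(v')-K(v',v)P(v)\big)\,dv',\\
-\Delta S+S&=\rho=\iint P\,dv\,dy .
\end{align}
\end{subequations}
For $d=3$, global existence is proved in \cite{BC08} when
\begin{equation}\label{hypint}
0\le K\le C,\qquad 0\le\lambda[y]\le C(1+|y|),\qquad |F(y,S)|\le C(1+|y|+S^\alpha)
\end{equation}
with $\alpha<1$. See \cite{EH,Liao} for existence results under other assumptions.

\subsection*{Statement of the main results}

We call a kernel \emph{admissible} if $S\mapsto T[S]$ maps the nonnegative functions of $W^{1,1}\cap W^{1,\infty}$ to those of $L^\infty(\R^d\times V\times V)$, and is Lipschitz on bounded sets. Since $G\in W^{1,1}$, the collision term is then Lipschitz on bounded sets of $L^1\cap L^\infty$. For $f_0\in L^1\cap L^\infty$ the usual iteration gives a unique maximal nonnegative mild solution $f\in C([0,t^*);L^1)$ that is bounded on compact time intervals. If $t^*<\infty$, then $\|f(t)\|_\infty$ is unbounded and we say that the solution \emph{blows up}. The signal is $C^1$ in $(t,x)$, and $\|S(t)\|_q$ is continuous in $t$ for every $q$.

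Our growth hypothesis is
\begin{equation}\label{hyp}
0\le T[S]\le\Phi\big(\|S\|_q\big),
\end{equation}
where $\Phi:[0,\infty)\to(0,\infty)$ is an arbitrary nondecreasing function. We call a mass $M$ \emph{safe} if the solution is global for every admissible kernel satisfying \eqref{hyp} and every $f_0\in L^1\cap L^\infty$ of mass $M$. If $d=2$ and $q<\infty$, or $d=3$ and $q<3$, then $\|S\|_q\le CM$ and every mass is safe. We treat all the remaining cases.

In the examples of blow-up, $\psi$ is any Lipschitz nonincreasing function such that
\[
1\ge\psi_-:=\psi(-\infty)>\psi_+:=\psi(+\infty)>0 .
\]
A density is \emph{radial} if it is invariant under $(x,v)\mapsto(Ox,Ov)$ for every orthogonal matrix $O$.

\subsubsection*{Exponential growth in dimension 2}

\begin{theorem}\label{th2}
Let $d=2$, $q=\infty$ and $\gamma=\liminf_{s\to\infty}s^{-1}\log\Phi(s)\in[0,\infty]$.
\begin{enumerate}
\item[(i)] The mass $M$ is safe if and only if $\gamma M\le2\pi$. If $\gamma M<2\pi$, then $\rho$ is bounded uniformly in time.
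\item[(ii)] Let $V$ be the unit ball and
\[
T[S]=Ae^{\nu S(t,x)}\,\psi\big(v'\cdot\nabla S(t,x)\big),\qquad A>0,\quad \nu M>2\pi .
\]
Then every bounded radial datum of mass $M$, supported close enough to $x=0$, leads to blow-up.
\item[(iii)] Let $T\le C(1+\exp\|S\|_\infty)$ be admissible. Assume that $T$ extends continuously to nonnegative $S\in W^{1,1}\cap L^\infty$, for local convergence in measure of the kernels. If $1<p<2$, $f_0\in L^1_xL^p_v$ and $M\le2\pi$, then \eqref{model} has a global weak solution with $f(t)\in L^1_{x,v}\cap L^p_xL^1_v$ for $t>0$.
\end{enumerate}
\end{theorem}

Thus, for the bound $T\le C(1+\exp\|S\|_\infty^\beta)$, the optimal condition at $\beta=1$ is $M\le2\pi$, whatever the constant $C$. No mass is safe if $\beta>1$. Part (iii) covers the class of data used in \cite{BC08}.

\subsubsection*{Critical growth in dimension 3}

\begin{theorem}\label{th3}
Let $d=3$.
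\begin{enumerate}
\item[(i)] Let $q=3$ and $\gamma=\liminf_{s\to\infty}s^{-3}\log\Phi(s)$. Then $M$ is safe if and only if $\gamma M^3\le16\pi^2$.
\item[(ii)] Let $3<q\le\infty$, $\sigma=1-3/q$ and $\gamma=\liminf_{s\to\infty}s^{-1/\sigma}\Phi(s)$. There are constants $0<c_*\le C_*<\infty$, depending only on $q$ and $V$, such that $M$ is safe if $\gamma M^{1/\sigma}<c_*$ and is not safe if $\gamma M^{1/\sigma}>C_*$.
\item[(iii)] Let $V$ be the unit ball and $T[S]=A(1+S(t,x))\,\psi(v'\cdot\nabla S(t,x))$. If $AM$ exceeds a constant depending only on $\psi$, then every bounded radial datum of mass $M$, supported close enough to $x=0$, leads to blow-up.
\end{enumerate}
\end{theorem}

In particular the exponent $1/\sigma=q/(q-3)$ of \cite{BC08} is optimal: above it no mass is safe. At this exponent there is a critical mass. Indeed the safe masses form an interval, because a multiple $\theta f$ of a solution, with $\theta>1$, is a solution for the kernel $T[S/\theta]$. For $q>3$ we determine this critical mass only up to a constant factor.

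\subsubsection*{Internal dynamics}

\begin{theorem}\label{thint}
Let $d=3$. Consider \eqref{internal} with locally Lipschitz $F$ and $\lambda$, and with data $0\le P_0\in L^1\cap L^\infty$ that are compactly supported in $y$.
\begin{enumerate}
\item[(i)] If \eqref{hypint} holds with $\alpha=1$, then the solution is global, whatever the mass.
\item[(ii)] Let $V$ be the unit ball, $K=1/|V|$ and $N=3$. For every $\alpha>1$ and every $M>0$ there are $F$ and $\lambda$ satisfying \eqref{hypint}, and a smooth compactly supported datum of mass $M$, for which $\|S(t)\|_\infty$ becomes unbounded in finite time.
\end{enumerate}
\end{theorem}

The thresholds have a common explanation. A cluster of size $\ell$ persists only if the cells turn at a rate of order at least $1/\ell$. Such a cluster produces a signal close to $\frac M{2\pi}\log\frac1\ell$ in the plane, and of order $M/\ell$ in space. The mass $2\pi$ itself is safe because some cells always run too far away to join the cluster.

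\section{Dispersion estimates and a corrected moment}

\subsection{Upper bounds on concentration}

If $T\le\Lambda(t)$, then dropping the loss term gives
\begin{equation}\label{duhamel}
f(t,x,v)\le f_0(x-tv,v)+\int_0^t\Lambda(t-s)\,\rho(t-s,x-sv)\,ds .
\end{equation}
The dispersion estimate of \cite{BD,CP} states that, for $1\le p\le\infty$,
\begin{equation}\label{disp}
\Big\|\int g(x-tv,v)\,dv\Big\|_{L^p_x}\le t^{-d/p'}\|g\|_{L^1_xL^p_v}.
\end{equation}
In \cite{BC08} it is used with $d/p'<1$. We first use it with $p=\infty$, and absorb the contribution of short runs.

\begin{lemma}\label{lemdens}
Let $f\ge0$ be bounded and have mass $M$ on $[0,t_1]$. If \eqref{duhamel} holds there with a constant $\Lambda$, then
\[
\|\rho(t)\|_\infty\le M(C_0+C_V\Lambda)^d\qquad(0\le t\le t_1),
\]
where $C_V$ depends only on $V$, and $C_0\ge1$ only on $f_0$ and $V$.
\end{lemma}

\begin{proof}
Let $R=\sup_{t\le t_1}\|\rho(t)\|_\infty$. Then $\int_V\rho(t-s,x-sv)\,dv\le\min(|V|R,Ms^{-d})$. Integrate \eqref{duhamel} in $v$ and split the time integral at $s=1/(2|V|\Lambda)$. This gives
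\[
R\le|V|\,\|f_0\|_\infty+\frac R2+\frac{(2|V|)^{d-1}}{d-1}M\Lambda^d .\qedhere
\]
\end{proof}

Assume \eqref{hyp}. If $\|S(t)\|_q$ is bounded on $[0,t^*)$, then so is $\rho$, and \eqref{duhamel} shows that $t^*=\infty$. Otherwise, for every large $s$ there is a first time $t$ at which $\|S(t)\|_q=s$. At that time the lemma gives
\begin{equation}\label{first}
\|S(t)\|_q=s,\qquad \rho(t)\le M\ell^{-d},\qquad \frac1\ell=C_0+C_V\Phi(s).
\end{equation}

The next lemma says that the whole mass cannot concentrate in finite time. Put $v_*=\sup_V|v|$, and fix $r_0\in(0,1)$ so small that
\begin{equation}\label{r0}
\iint_Ef_0\le\frac M2\quad\text{whenever}\quad|E|\le|V|\,|B_{(1+v_*)r_0}| .
\end{equation}

\begin{lemma}\label{lemloss}
Suppose that $T\le\Lambda(t)$ on $[0,t_0]$, and let $L=|V|\int_0^{t_0}\Lambda$. For all $t<t^*$ with $t\le t_0+r_0$, every ball of radius $r_0$ carries a mass at most $M(1-\frac12e^{-L})$.
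\end{lemma}

\begin{proof}
Decreasing $t_0$, we may assume that $t\ge t_0$. Dropping the gain term gives $f(t_0,x,v)\ge e^{-L}f_0(x-t_0v,v)$. Free transport preserves measure. So by \eqref{r0}, at time $t_0$ a mass at least $\frac12e^{-L}M$ lies outside any given ball $B(x_0,(1+v_*)r_0)$. Speeds are at most $v_*$, so this mass lies outside $B(x_0,r_0)$ at time $t$.
\end{proof}

If $t^*<\infty$, we may take $t_0=(t^*-r_0)_+$. We obtain a number $m_0<M$ such that
\begin{equation}\label{m0}
\sup_{x_0}\int_{B(x_0,r_0)}\rho\,dx\le m_0
\end{equation}
for all $t<t^*$.

\begin{lemma}\label{lemell}
Let $\rho\ge0$ have mass $M$ and satisfy \eqref{m0}, and let $0<\ell\le1$. If $d=2$, then
\begin{equation}\label{ell2}
\|S\|_\infty\le\frac{m_0}{2\pi}\log\frac1\ell+\|k_\ell*\rho\|_\infty+C(r_0)M,\qquad k_\ell(x)=\log_+\frac\ell{|x|},
\end{equation}
and $\|k_\ell\|_{p'}=C_p\ell^{2/p'}$ for $1<p\le\infty$. If $d=3$ and $\rho\le M\ell^{-3}$, then
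\begin{equation}\label{ell3}
\|S\|_3\le\Big(\frac{m_0^2M}{16\pi^2}\log\frac1\ell\Big)^{1/3}+C(r_0)M,\qquad
\|S\|_q\le C_qM\ell^{-1+3/q}\quad(3<q\le\infty).
\end{equation}
\end{lemma}

\begin{proof}
For $d=2$ we have $G(x)\le\frac1{2\pi}\log_+\frac1{|x|}+C$. Hence $G\le\frac1{2\pi}\log(1/\ell)\one_{B_{r_0}}+k_\ell+C(r_0)$, which gives \eqref{ell2}.

For $d=3$ we have $G=e^{-|x|}/(4\pi|x|)$. The part of $G$ in $B_\ell$ contributes at most $C\ell^2\|\rho\|_q\le CM\ell^{-1+3/q}$ to $\|S\|_q$. If $q>3$, the rest of $G$ has $L^q$ norm at most $C_q\ell^{-1+3/q}$. If $q=3$, the part outside $B_{r_0}$ contributes at most $C(r_0)M$. For the remaining part $G_1=G\one_{\ell\le|x|<r_0}$, H\"older's inequality gives $(G_1*\rho)^3\le m_0^2\,(G_1^3*\rho)$, and $\int G_1^3\le(16\pi^2)^{-1}\log(1/\ell)$.
\end{proof}

\subsection{Radial solutions}\label{secrad}

In all proofs of blow-up, $V$ is the unit ball. This loses no generality in Theorems \ref{th2}(i) and \ref{th3}(i)--(ii). Indeed, suppose that $V$ contains $B(v_0,\omega)$, and let $f$ solve \eqref{model} on the unit ball with a translation invariant kernel, as all our kernels will be. Then
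\[
\omega^{-d}f\big(\omega t,\,x-tv_0,\,(v-v_0)/\omega\big)
\]
has the same mass and solves \eqref{model} on $V$. Its kernel is $\omega^{1-d}T$ in the new velocity variables, extended by zero.

We write
\[
r=|x|,\quad u=\frac{v\cdot x}{r},\quad D=\partial_t+v\cdot\nabla_x,\quad m(t,r)=\int_{B_r}\rho\,dx,\quad j=\int_Vuf\,dv,
\]
and denote the average over $V$ by $\langle\cdot\rangle$. Then $Dr=u$ and $|Du|\le1/r$. Note that the set $\{x:m(t,|x|)\le m_1\}$ carries a mass at most $m_1$.

\begin{lemma}\label{lemrad}
Let $f$ be a radial solution supported in $|x|\le1$. For $0<r\le1$, with absolute constants,
\begin{equation}\label{rad1}
|DS|\le CMr^{1-d},\qquad \partial_rS\le-c\,m(t,r)\,r^{1-d}+CM .
\end{equation}
If $d=3$, then $S$ is comparable to the nonincreasing function $r\mapsto\int\rho(t,x')\max(r,|x'|)^{-1}dx'$, and
\begin{equation}\label{rad2}
\frac{c\,m(t,r)}r\le S\le\frac{CM}r,\qquad |DS|\le\frac{CS}r,\qquad \Big|\partial_tS+\int_r^\infty j(t,s)\,ds\Big|\le CM .
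\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be the regular radial solution of $\Delta I=I$ with $I(0)=1$, and put $g(r,s)=I(\min(r,s))\,G(\max(r,s))$. The mean value property and the continuity equation give
\[
S(t,r)=\int g(r,|x'|)\rho(t,x')\,dx',\qquad \partial_tS(t,r)=\int\partial_sg(r,|x'|)\,j(t,x')\,dx' .
\]
On $(0,1]$ we have $1\le I\le C$, $0\le I'\le Cr$, $rG\le C$ and $cr^{1-d}\le-G'\le Cr^{1-d}$. Therefore
\[
|\partial_rg|+|\partial_sg|\le C\max(r,s)^{1-d},\qquad \partial_rg\le-cr^{1-d}\one_{s<r}+C .
\]
If $d=3$, then $g$ is comparable to $1/\max(r,s)$. Moreover $I(r)=1+O(r^2)$ and $G'(s)=-(4\pi s^2)^{-1}+O(1)$, so $\partial_sg=-(4\pi s^2)^{-1}\one_{s>r}+O(1)$. All the claims follow, since $|j|\le\rho$.
\end{proof}

Consider now an admissible kernel of the form
\begin{equation}\label{kernel}
T[S]=\frac{\mu[S](x)}{|V|}\,\psi(v'\cdot\nabla S),
\end{equation}
where $\mu\ge0$ commutes with Euclidean motions. Then $T\le\mu$, and radial data give radial solutions. For test functions that are Lipschitz in $(t,x)$,
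\[
\frac d{dt}\iint f\phi=\iint f\,\cL\phi,\qquad \cL\phi=D\phi+\mu\,\psi(u\,\partial_rS)\big(\langle\phi\rangle-\phi\big).
\]
We compare $\mu$ with a positive $C^1$ function $\lambda(t,x)$ such that
\begin{equation}\label{ref}
\mu\le\lambda,\qquad|D\lambda|\le C_1\lambda/r\qquad(0<r\le1).
\end{equation}
Define
\[
b(u)=\begin{cases}u/\psi_-,&u\ge0,\\u/\psi_+,&u<0,\end{cases}\qquad B=\frac1{\psi_+},\qquad \tau=\frac1{\lambda+B/r}.
\]

\begin{lemma}\label{lemmom}
There are $c_0\in(0,1]$ and $k_0>0$, depending only on $\psi$ and $d$, with the following property. Let $f$ be a radial solution supported in $|x|\le1$, and assume \eqref{ref}. Let $w(t,r)$ be $C^2$ with $w_r\ge0$, and put $\phi=w+\tau w_r\,b(u)$. Then
\begin{equation}\label{mom}
\cL\phi\le w_t+w_r\Big(-c_0+C\one_E+C\one_{\mu<\lambda}+C\frac\tau r\Big)+C\tau\big(|w_{rr}|+|w_{rt}|\big),
\end{equation}
where $E=\{-\partial_rS<k_0\}$ and $C$ depends only on $\psi$ and $C_1$. Moreover
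\begin{equation}\label{bad}
\int_{E\cap B_R}\rho\,dx\le C(1+M)R\qquad(R\le1).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q(k,u)=u+\psi(-ku)(\langle b\rangle-b(u))$, a bounded function on $\R\times[-1,1]$. As $k\to+\infty$, $u-\psi(-ku)b(u)$ tends to zero uniformly in $u$, as one sees by treating $|u|\le k^{-1/2}$ separately. Since $\psi_+<\psi_-$, the constant $\langle b\rangle$ is negative. Hence there are $c_0$ and $k_0$ such that $Q\le-c_0$ for $k\ge k_0$.

A direct computation gives
\[
\cL\phi=w_t+w_rQ(-\partial_rS,u)-(1-\mu\tau)\,w_r\,\psi(u\,\partial_rS)\big(\langle b\rangle-b\big)+D\big(\tau w_rb(u)\big).
\]
Here $0\le1-\mu\tau\le B\tau/r+\one_{\mu<\lambda}$. Also $|D\tau|\le\tau^2(C_1\lambda/r+B/r^2)\le C\tau/r$ and $|Db(u)|\le B/r$. This proves \eqref{mom}. On $E\cap B_R$, \eqref{rad1} gives $m(t,r)\le C(1+M)R$, and \eqref{bad} follows.
\end{proof}

If the tumbling rate exceeds $1/\ell$ by a power of $\ell$, the cells can be trapped in a shrinking ball.

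\begin{lemma}\label{lemcol}
Fix a kernel \eqref{kernel}, a mass $M$, and constants $m_0\in(0,M)$ and $C_1,\delta,\ell_0>0$. Assume that radial solutions of mass $M$, as long as they are supported in $|x|\le1$, satisfy \eqref{ref} and
\begin{equation}\label{fast}
\ell\le\ell_0,\quad m(t,\ell)\ge m_0\quad\Longrightarrow\quad\mu=\lambda\ge\ell^{-1-\delta}\ \text{ on }\ \ell/2\le r\le\ell .
\end{equation}
If $\ep$ is small enough, then $t^*\le\ep/c_0$ for every bounded radial datum of mass $M$ supported in $|x|\le\ep/2$.
\end{lemma}

\begin{proof}
Suppose that $t^*>\ep/c_0$. For small $\ep$ the support stays in $|x|\le1$ up to time $\ep/c_0$. Put $\ell(t)=\ep-c_0t$ and $w=W(r/\ell(t))$, where $W$ is smooth and nondecreasing, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. The derivatives of $w$ are supported in $\ell/2\le r\le\ell$, and
\[
w_t\le c_0w_r,\qquad w_r\le C\ell^{-1},\qquad|w_{rr}|+|w_{rt}|\le C\ell^{-2}.
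\]
As long as $m(t,\ell(t))\ge m_0$, we have $\tau\le\ell^{1+\delta}$ on this annulus. Lemma \ref{lemmom} then gives, with constants independent of $\ep$,
\[
\frac d{dt}\iint f\phi\le C+C\ell^{\delta-1},\qquad|\phi-w|\le C\ell^\delta .
\]
Since $\phi(0)$ vanishes on the support of $f_0$, we obtain
\[
M-m(t,\ell(t))\le\iint fw\le C(\ep+\ep^\delta)\le\frac{M-m_0}2
\]
for small $\ep$. By continuity, $m(t,\ell(t))\ge m_0$ for all $t<\ep/c_0$. As $\ell(t)\to0$, this contradicts the boundedness of $\rho$ on $[0,\ep/c_0]$.
\end{proof}

\section{Exponential growth in dimension 2}

\begin{proof}[Proof of Theorem \ref{th2}]
\emph{Global existence.} Let $\gamma M\le2\pi$ and suppose that $t^*<\infty$. Then \eqref{m0} holds with some $m_0<M$. Choose $\nu>\gamma$ with $\nu m_0<2\pi$, and a sequence $s_n\to\infty$ with $\Phi(s_n)\le e^{\nu s_n}$. Apply \eqref{first} with $s=s_n$. Since $\|k_\ell*\rho\|_\infty\le CM$, estimate \eqref{ell2} gives
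\[
s_n\le\frac{m_0}{2\pi}\log\big(C_0+C_Ve^{\nu s_n}\big)+C\le\frac{\nu m_0}{2\pi}s_n+C' .
\]
This is false for large $n$. If $\gamma M<2\pi$, the same argument with $m_0=M$ shows that $\|S(t)\|_\infty$ is bounded on $[0,\infty)$. Then so is $\rho$, by Lemma \ref{lemdens}.

\medskip
\emph{Blow-up.} The kernel in (ii) is \eqref{kernel} with $\mu=\lambda=A|V|e^{\nu S}$. By \eqref{rad1}, it satisfies \eqref{ref} with $C_1=C\nu M$. Choose $m_0<M$ and $\delta>0$ with $\nu m_0=2\pi(1+2\delta)$. If $\ell$ is small and $m(t,\ell)\ge m_0$, then on $B_\ell$
\[
S\ge m_0G(2\ell)\ge\frac{m_0}{2\pi}\log\frac1\ell-C,\qquad\text{so}\qquad\lambda\ge c\,\ell^{-1-2\delta}\ge\ell^{-1-\delta}.
\]
Lemma \ref{lemcol} proves (ii). If $\gamma M>2\pi$, take $2\pi/M<\nu<\gamma$, and $A$ so small that $Ae^{\nu s}\le\Phi(s)$ for all $s\ge0$. The kernel then satisfies \eqref{hyp}, which completes the proof of (i).

\medskip
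\emph{Unbounded data.} By (i), the data $\min(f_0,n)$ give global solutions $f^n$. For large $n$ they satisfy \eqref{r0}, each with its own mass, for one and the same $r_0$. Their kernels are bounded by $\Lambda_n(t)=2C\exp\|S^n(t)\|_\infty$.

Suppose that $\int_0^{kr_0}\Lambda_n$ is bounded in $n$, which is trivial for $k=0$. By Lemma \ref{lemloss}, \eqref{m0} holds on $[0,(k+1)r_0]$ with $m_0=2\pi\vartheta$, where $\vartheta\in(0,1)$ does not depend on $n$. We apply \eqref{disp} to the first term of \eqref{duhamel} with the exponent $p$, and to the second with the exponent whose conjugate is $2/\vartheta$. This gives
\[
\|k_\ell*\rho^n(t)\|_\infty\le C(\ell/t)^{2/p'}+C\ell^\vartheta N_n(t),\qquad N_n(t)=\int_0^t(t-s)^{-\vartheta}\Lambda_n(s)\,ds .
\]
Choose $\ell^{-\vartheta}=1+t^{-\vartheta}+N_n(t)$. Then this norm is bounded, and \eqref{ell2} yields
\[
\Lambda_n(t)\le C\Big(1+t^{-\vartheta}+\int_0^t(t-s)^{-\vartheta}\Lambda_n(s)\,ds\Big).
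\]
By the singular Gronwall lemma, $\Lambda_n(t)\le Ct^{-\vartheta}$ on $(0,(k+1)r_0]$, uniformly in $n$. By induction on $k$, such a bound holds on every bounded time interval, with some $\vartheta<1$.

It remains to pass to the limit on such an interval. We have $f^n\le\bar f$, where $\bar f\in C_tL^1$ solves \eqref{duhamel} with equality and $\Lambda=Ct^{-\vartheta}$. The equation shows that $t\mapsto\iint f^n\varphi$ is equicontinuous for each test function $\varphi$. So, along a subsequence, $f^n(t)\rightharpoonup f(t)$ weakly in $L^1$ for every $t$. For $t>0$, \eqref{duhamel} and \eqref{disp} bound $\rho^n(t)$ in $L^p$.

If $\varphi\in C_c^\infty(\R^2)$, the functions $\varphi*\rho^n(t)$ converge pointwise, are equi-Lipschitz, and are dominated by a function in $L^1\cap C_0$. They therefore converge in $L^1\cap L^\infty$. Approximating $G$ by such $\varphi$ in $W^{1,1}\cap L^{p'}$, we get $S^n(t)\to S(t)$ in $W^{1,1}\cap L^\infty$. By the continuity assumption and dominated convergence,
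\[
\int\big|T[S^n]-T[S]\big|(x,v,v')\,\bar f(t,x,v')\,dv'\,dv\,dx\,dt\longrightarrow0 .
\]
Both collision terms pass to the limit, and (iii) follows by a diagonal argument.
\end{proof}

\section{Critical growth in dimension 3}

\subsection{Exponential growth in $L^3$}

\begin{proof}[Proof of Theorem \ref{th3}(i)]
Let $\gamma M^3\le16\pi^2$ and suppose that $t^*<\infty$. Take $m_0<M$ as in \eqref{m0}, then $\nu>\gamma$ with $\nu m_0^2M<16\pi^2$, and $s_n\to\infty$ with $\Phi(s_n)\le\exp(\nu s_n^3)$. By \eqref{first} and \eqref{ell3},
\[
s_n\le\Big(\frac{\nu m_0^2M}{16\pi^2}\Big)^{1/3}s_n+C ,
\]
a contradiction.

Now let $\gamma M^3>16\pi^2$. Choose $\nu<\gamma$, $m_0<M$ and $\delta>0$ with $\nu m_0^3=16\pi^2(1+3\delta)$, and $A>0$ with $A\exp(\nu s^3)\le\Phi(s)$ for all $s$. We use \eqref{kernel} with
\[
\lambda=(1+S)^{1+2\delta},\qquad\mu=\min\big\{\lambda,\ A\exp(\nu\|S\|_3^3)\big\}.
\]
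This kernel is admissible and satisfies \eqref{hyp}, and \eqref{ref} follows from \eqref{rad2}. If $m(t,\ell)\ge m_0$, then $S\ge m_0G(r+\ell)$ everywhere, so
\[
\|S\|_3^3\ge\frac{m_0^3}{16\pi^2}\log\frac1\ell-C,\qquad A\exp(\nu\|S\|_3^3)\ge c\,\ell^{-1-3\delta}.
\]
On $\ell/2\le r\le\ell$, $\lambda$ is comparable to $\ell^{-1-2\delta}$. Hence \eqref{fast} holds for small $\ell_0$, and Lemma \ref{lemcol} applies.
\end{proof}

\subsection{Power growth: global existence for small mass}

\begin{proof}[Proof of Theorem \ref{th3}(ii), existence]
Suppose that $\gamma<\infty$ and that $\|S(t)\|_q$ is unbounded. By \eqref{first} and \eqref{ell3},
\[
s\le C_qM\big(C_0+C_V\Phi(s)\big)^\sigma
\]
for all large $s$. Dividing by $s$ and taking the lower limit gives $1\le C_qM(C_V\gamma)^\sigma$. So we may take $c_*=C_V^{-1}C_q^{-1/\sigma}$.
\end{proof}

\subsection{Power growth: blow-up for large mass}

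Here the tumbling rate is only of order $1/\ell$, and Lemma \ref{lemcol} does not apply. We use the corrected first moment instead.

\begin{proof}[Proof of Theorem \ref{th3}(iii), and of blow-up in (ii)]
Consider \eqref{kernel} with $\mu\le\lambda=A(1+S)$. By \eqref{rad2}, \eqref{ref} holds with an absolute constant $C_1$. Apply Lemma \ref{lemmom} with $w=r$. The function $\phi=r+\tau b(u)$ is Lipschitz, and $0\le\phi\le2r$ because $|b|\le B$. By \eqref{rad2}, $\tau/r\le(1+cAm(t,r))^{-1}$, so
\[
\int\frac\tau r\,\rho\,dx\le\int_0^M\frac{dm}{1+cAm}=M\,\frac{\log(1+cAM)}{cAM}.
\]
Let $f_0$ be radial and supported in $|x|\le\ep$. For $t\le5\ep/c_0$ the solution is supported in $|x|\le R:=\ep(1+5/c_0)$, and
\[
\frac d{dt}\iint f\phi\le-c_0M+C\Big((1+M)R+M\,\frac{\log(1+cAM)}{cAM}+\int_{\mu<\lambda}\rho\,dx\Big).
\]
The constants depend only on $\psi$. Put $\eta=c_0/(6C)$, and fix $A_0$ such that the middle term in the bracket is at most $\eta M$ when $AM\ge A_0$. For small $\ep$ the first term is also at most $\eta M$. If in addition
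\begin{equation}\label{slow}
\int_{\mu<\lambda}\rho\,dx\le\eta M,
\end{equation}
then $0\le\iint f\phi\le2\ep M-c_0Mt/2$, which forces $t^*\le4\ep/c_0$. Taking $\mu=\lambda$ proves (iii).

For (ii), let $0<\nu<\gamma$. Choose a locally Lipschitz function $\Phi_0$ with $0\le\Phi_0\le\Phi$ and $\Phi_0(s)=\nu s^{1/\sigma}$ for large $s$. Take $A=A_0/M$ and
\[
\mu=\min\big\{\lambda,\ \Phi_0(\|S\|_q)\big\}.
\]
This kernel is admissible and satisfies \eqref{hyp}. We check \eqref{slow}. By Lemma \ref{lemrad}, on $B_R$ we have
\[
S\ge cM/R,\qquad\|S\|_q\ge c\,r^{3/q}S(t,r).
\]
So, for small $\ep$, $S\ge1$ on $B_R$ and $\|S\|_q\ge cMR^{-\sigma}$ is large. At a point of $B_R$ where $\mu<\lambda$, it follows that
\[
2AS>\nu\|S\|_q^{1/\sigma}\ge c\,\nu S\,(rS)^{1/\sigma-1}.
\]
Since $rS\ge c\,m(t,r)$, we get
\[
\Big(\frac{m(t,r)}M\Big)^{1/\sigma-1}\le\frac{CA_0}{\nu M^{1/\sigma}} .
\]
If $\nu M^{1/\sigma}$ exceeds a constant depending only on $q$ and $\psi$, the right side is less than $\eta^{1/\sigma-1}$. For $\sigma=1$ there is then no such point. For $\sigma<1$ all such points satisfy $m(t,r)\le\eta M$. In both cases \eqref{slow} holds.
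\end{proof}

\section{Extension to internal dynamics}

Given a bounded continuous signal $S\ge0$, the solution of the kinetic equation in \eqref{internal} is $M$ times the law of a single cell $(X(t),v(t),Y(t))$. The cell starts with law $P_0/M$, follows $\dot X=v$, $\dot Y=F(Y,S(t,X))$, and jumps from $v'$ to $v$ at rate $\lambda[Y]K(v,v')\,dv$. This is Duhamel's formula along characteristics, and it is our notion of solution. Summing over the number of tumbles,
\[
\rho(t,x)=\sum_{n\ge0}\int P_0\Big(x-\sum_{i=0}^n(s_{i+1}-s_i)v_i,\,v_0,\,y\Big)\,\Pi_n[S]\;dy\,dv_0\cdots dv_n\,ds_1\cdots ds_n .
\]
Here $0=s_0<s_1<\dots<s_{n+1}=t$, and $\Pi_n[S]$ is the product of the $n$ jump rates and of the exponential survival factor along the broken line. Gronwall's lemma for $Y$ gives
\[
0\le\Pi_n[S]\le C^n,\qquad\big|\Pi_n[S]-\Pi_n[\tilde S]\big|\le C^{n+1}\int_0^t\|S-\tilde S\|_\infty\,ds ,
\]
where $C$ depends on bounds for $t$, $S$ and $\tilde S$. Thus $\rho$ is bounded and $\|(\rho-\tilde\rho)(t)\|_\infty\le C\int_0^t\|S-\tilde S\|_\infty\,ds$.

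If $F(y,S)$ is replaced by $F(y,\min(S,L))$, Picard iteration on $S$ therefore gives a unique global solution. Letting $L\to\infty$, we obtain a unique maximal solution of \eqref{internal} on an interval $[0,t^*)$, and $S$ is unbounded if $t^*<\infty$. The signal is again $C^1$. Lemma \ref{lemrad} applies to $f=\int P\,dy$, since its proof uses only the continuity equation.

\subsection{Global existence at the critical exponent}

\begin{proof}[Proof of Theorem \ref{thint}(i)]
By \eqref{hypint}, $P(t)$ is supported in $|y|\le R(t)$, where $R'=C(1+R+\|S(t)\|_\infty)$. On $[0,t]$, the function $f=\int P\,dy$ satisfies \eqref{duhamel} with $\Lambda=C(1+R(t))$. Lemma \ref{lemdens} and \eqref{ell3} give $\|S(t)\|_\infty\le C(1+R(t))$. Hence $R'\le C(1+R)$, and $S$ is bounded on bounded time intervals.
\end{proof}

\subsection{Blow-up above the critical exponent}

\begin{proof}[Proof of Theorem \ref{thint}(ii)]
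Decreasing $\alpha$, we may assume that $\alpha=1+4\delta$ with $0<\delta<1/4$. Write $y=(y_1,y_2,\kappa)$ and $h(S)=S/(1+S)$. On the invariant set $[0,1]^2\times[1,\infty)$ we define the internal dynamics by
\[
\dot y_1=z:=\kappa(y_2-y_1),\qquad\dot y_2=z_2:=\kappa\big(h(S)-y_2\big),\qquad\dot\kappa=S^\alpha ,
\]
and the tumbling rate by
\[
\lambda[y]=\kappa^a\big(1-[\theta z]\big),\qquad a=\frac{1+\delta}{1+2\delta}.
\]
Here $[\,\cdot\,]$ is truncation to $[-\frac12,\frac12]$, and $\theta>0$ is fixed in Step 1. We extend $F$ and $\lambda$ to $\R^3$ by composing with the projection onto the invariant set. They are locally Lipschitz and satisfy \eqref{hypint}. The pair $(y_1,y_2)$ is a variant of the excitation--adaptation system of \cite{EO}. Its output $z$ measures the variation of $h(S)$ along the path, and the accumulated exposure $\kappa$ sets its speed.

Let $t_1>0$ be small, and put
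\[
\ell(t)=(t_1-t)^{1/\delta},\qquad\text{so that}\qquad-\dot\ell=\delta^{-1}\ell^{1-\delta}\le1 .
\]
Take any smooth, compactly supported radial datum of mass $M$, supported where
\[
|x|\le\ell(0)/8,\qquad0\le y_1,y_2\le1,\qquad\kappa\ge\ell(0)^{-1-2\delta}.
\]
Suppose that $t^*>t_1$. Up to time $t_1$ all cells stay in $|x|\le1$. Let $\zeta$ be the first time at which $|X(t)|=\ell(t)$. We call a cell \emph{trapped} at time $t$ if $t\le\zeta$, and we denote the escaped mass by $\Delta(t)=M\,\mathbb P(\zeta\le t)$. This function is continuous, because $X(t)$ has a density.

We work on a time interval starting at $0$ on which $\Delta\le\Delta_0$, where $\Delta_0\le M/2$ is chosen in Step 3. Constants may depend on $M$ and $\delta$. They do not depend on $t_1$, on $\Delta_0$, or on the parameter $\eta$ below.

\medskip
\emph{Step 1: the internal state of a trapped cell.} Since $m(t,\ell)\ge M/2$, we have $S\ge c/\ell$ on $B_\ell$. For small $t_1$, a trapped cell therefore satisfies $\dot\kappa\ge c\ell^{-1-4\delta}\ge\frac d{dt}\ell^{-1-2\delta}$, the last quantity being of order $\ell^{-1-3\delta}$. Hence
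\begin{equation}\label{kap1}
\kappa\ge\ell^{-1-2\delta},\qquad\kappa^{-a}\le\ell^{1+\delta},\qquad\kappa^{a-1}\le\ell^\delta .
\end{equation}
If moreover $r\ge\ell/4$, Lemma \ref{lemrad} gives $S\le C/\ell$ and $|DS|\le C/\ell^2$. So, for some constant $H=H(M)$,
\begin{equation}\label{kap2}
c\ell^2\le h'(S)\le C\ell^2,\qquad|Dh(S)|\le H,\qquad\frac{\dot\kappa}{\kappa^2}\le C\ell\le\frac12,\qquad\Big|\frac d{dt}\kappa^{-a}\Big|\le C\ell^{1-\delta}.
\end{equation}
The constant $H$ does not depend on $\theta$, and we set $\theta=1/(10H)$.

We claim that a trapped cell with $r\ge\ell(t)/2$ satisfies
\begin{equation}\label{filter}
|z|\le5H,\qquad|h(S)-y_1|\le10H/\kappa .
\end{equation}
From $\ell(t)/2\le\ell(0)/8+t$ and $\ell(0)\le\ell(t)+t$ we get $t\ge\ell(t)/3$. For $s\in[t-\ell(t)/8,t]$ we have $|X(s)|\ge\frac38\ell(t)\ge\frac13\ell(s)$, so \eqref{kap2} holds on this interval. In the time variable $\xi=\int\kappa\,ds$, counted from the start of the interval,
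\[
\frac{dz_2}{d\xi}=Dh(S)-\Big(1-\frac{\dot\kappa}{\kappa^2}\Big)z_2,\qquad\frac{dz}{d\xi}=z_2-\Big(1-\frac{\dot\kappa}{\kappa^2}\Big)z .
\]
At $\xi=0$, both $|z|$ and $|z_2|$ are at most the value $\kappa_0$ of $\kappa$ at that moment. Therefore
\[
|z_2|\le2H+\kappa_0e^{-\xi/2},\qquad|z|\le4H+\kappa_0(1+\xi)e^{-\xi/2}.
\]
At time $t$, \eqref{kap1} gives $\xi\ge\kappa_0\ell(t)/8\ge c\,\kappa_0^{2\delta/(1+2\delta)}$. For small $t_1$ the number $\kappa_0$ is large, so both exponential terms are at most $H$. As $h(S)-y_1=(z+z_2)/\kappa$, the claim follows. In particular $\lambda[y]=\kappa^a(1-\theta z)$ for these cells.

\medskip
\emph{Step 2: the test function.} Fix an integer $k\ge2/\delta$, and let $w=(2r/\ell-1)_+^k$. On $r\le\ell$ we have $w_r\le C/\ell$ and
\begin{equation}\label{w}
w_t\le C\ell^{1-\delta}w_r,\qquad\ell^{1+\delta}\big(|w_{rr}|+|w_{rt}|\big)\le C\ell^{\delta/2}w_r+C .
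\end{equation}
For the second bound, note that $|w_{rt}|\le w_{rr}+w_r/\ell$. Where $2r/\ell-1\ge\ell^{\delta/2}$ we have $w_{rr}\le C\ell^{-1-\delta/2}w_r$. Elsewhere $\ell^{1+\delta}w_{rr}\le C\ell^{k\delta/2-1}\le C$.

For $\eta\in(0,1)$ put
\[
\phi=w+w_r\chi,\qquad\chi=\kappa^{-a}(u-\eta u^2)+\theta u\big(h(S)-y_1\big).
\]
The generator of the process is $\cL=D+F\cdot\nabla_y+\lambda[y](\langle\cdot\rangle-\mathrm{Id})$. We have $\langle u\rangle=0$ and $\langle u^2\rangle=1/5$. For a trapped cell with $r\ge\ell/2$, estimates \eqref{kap1}--\eqref{filter} give $|\chi|\le C\ell^{1+\delta}$ and
\begin{align*}
(D+F\cdot\nabla_y)\chi&=\theta u\big(Dh(S)-z\big)+O(\ell^\delta),\\
\lambda[y]\big(\langle\chi\rangle-\chi\big)&=(1-\theta z)\big(-u+\eta(u^2-\tfrac15)\big)+O(\ell^\delta).
\end{align*}
We multiply these by $w_r$ and add $Dw=w_t+uw_r$. The terms $uw_r$ and $\theta uzw_r$ cancel. Using \eqref{w} and $|\theta z|\le\frac12$, we obtain for all trapped cells
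\begin{equation}\label{Lphi}
\cL\phi\le w_r\Big(\theta h'(S)\,u\,\partial_tS+u^2\big(\theta h'(S)\,\partial_rS+\tfrac32\eta\big)-\frac\eta{10}+C\ell^{\delta/2}\Big)+C .
\end{equation}

\medskip
\emph{Step 3: averaging over the trapped cells.} Let $\tilde\rho$ and $\tilde\jmath$ be the density and the radial flux of the trapped cells. They are radial and supported in $r\le\ell$. They satisfy $|\tilde\jmath|\le\tilde\rho\le\rho$ and $\int|j-\tilde\jmath|\,dx\le\Delta_0$. Put $Z=\int w_r\tilde\rho\,dx$.

The first term in \eqref{Lphi} has no pointwise sign, but its main part has a favourable average. Let $J(r)=\int_r^\infty\tilde\jmath(s)\,ds$. By \eqref{rad2}, $\partial_tS=-J+O(1+\Delta_0\ell^{-2})$ for $\ell/2\le r\le\ell$. The function
\[
\Omega(r)=r^2w_rh'(S)=w_r\Big(\frac r{1+S}\Big)^2
\]
is nondecreasing there, because $r\partial_rS\le C\ell\le1$ by \eqref{rad1}. Since $\Omega(\ell/2)=J(\ell)=0$,
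\[
-\int w_rh'(S)\,\tilde\jmath\,J\,dx=4\pi\int_{\ell/2}^\ell\Omega JJ'\,dr=-2\pi\int_{\ell/2}^\ell\Omega'J^2\,dr\le0 .
\]
So the first term contributes at most $C(\Delta_0+\ell^2)Z$.

For the second term, \eqref{rad1} and \eqref{kap2} give $\theta h'(S)\partial_rS\le-c\,m(t,r)+C\ell^2$. This term is thus at most $\frac32\eta\one_{\mathcal B}+C\ell^2$, where $\mathcal B=\{m(t,r)\le C\eta\}$ is a centred ball. The trapped mass is at most $C\eta$ inside $\mathcal B$ and, for small $\eta$, at least $M/4$ outside it. As $w_r$ is nondecreasing in $r$, it follows that $\int_{\mathcal B}w_r\tilde\rho\,dx\le C\eta Z$.

Altogether,
\[
M\,\mathbb E\big[\cL\phi\,\one_{t<\zeta}\big]\le\Big(-\frac\eta{10}+C\eta^2+C\Delta_0+C\ell^{\delta/2}\Big)Z+C .
\]
We choose $\eta$, then $\Delta_0$, then $t_1$ so small that the bracket is negative.

\medskip
\emph{Step 4: conclusion.} Initially $\phi=0$, so Dynkin's formula gives $\mathbb E\,\phi(t\wedge\zeta)\le Ct_1$. Up to time $\zeta$ we have $|\phi-w|\le C\ell^\delta\le Ct_1$, and $w=1$ at time $\zeta$. Hence $\Delta(t)\le Ct_1\le\Delta_0/2$ if $t_1$ is small. By continuity, $\Delta\le\Delta_0$ on all of $[0,t_1)$. Then $S(t,0)\ge c/\ell(t)\to\infty$ as $t\to t_1$, which contradicts $t^*>t_1$.
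\end{proof}

\end{document}
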